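# A First-Order Probe of the Top Quark Chromoelectric Moment in $e^+e^-\to t\bar tg$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gluon energy spectrum in $e^+e^-\to t\bar tg$ contains the top chromoelectric moment $\tilde\kappa$ only quadratically. Limits from it improve with luminosity as ${\cal L}^{-1/4}$ and cannot establish $CP$ violation. We construct a $CP$-odd observable from top decay angles whose mean is proportional to $\tilde\kappa$ and independent of the chromomagnetic moment. Its statistical error falls as ${\cal L}^{-1/2}$, and we bound it in closed form at tree level with the full top mass dependence. We also show that a linear signal requires spin information, and we derive a floor on the error of any analysis of this process. For a polarized 1 TeV collider with 8 ab$^{-1}$, the parton-level 95% CL reach is $|\tilde\kappa|<0.022$. This is over four times stronger than any fit to the parton energies. It is below the CMS limit, though not below projections for the LHC.

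## 1 Introduction

The top quark couples strongly to the Higgs field and decays before it hadronizes. It is therefore a natural place to look for $CP$ violation beyond the Standard Model (SM). With dimension-five couplings included, the vertex for emitting a gluon of momentum $k$ and polarization $\epsilon$ is

$$
g_sT^a\Big[\not\epsilon+\frac{\not\epsilon\not k}{2m_t}(\kappa-i\tilde\kappa\gamma_5)\Big].\tag{1}
$$

The chromomagnetic and chromoelectric moments $\kappa$ and $\tilde\kappa$ are real. Their normalization is that of Ref. [1], and their overall sign affects none of our limits.

Rizzo [1], extending Ref. [2], projected limits on both moments from the gluon spectrum at 0.5–1.5 TeV. The limits on $\tilde\kappa$ were weak, and a beam polarization asymmetry hardly improved them. He left open the problem of finding better observables.

Rindani and Tung [3] found a $CP$-odd longitudinal top polarization, but it requires absorptive parts and vanishes for real couplings. Momentum asymmetries induced by Higgs loops were studied in Ref. [4], and Ref. [5] reviews the subject. A first-order effect of real $\tilde\kappa$ is known in a different reaction, $t\bar t$ production at threshold, where the estimated sensitivity is of order 0.1 with 50 fb$^{-1}$ [6].

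At the LHC, CMS finds $|\hat d_t|<0.015$ at 95% CL [7], which is $|\tilde\kappa|<0.030$. A recent optimal-observable study [8] projects, in our normalization, 0.012 for Run 2 and 0.0024 for the HL-LHC. The indirect bound from the neutron electric dipole moment is stronger still, barring cancellations [9].

Here we give a first-order measurement of real $\tilde\kappa$ in $e^+e^-\to t\bar tg$, which to our knowledge is new. It builds on two known ideas. Decay asymmetries about a production plane test $CP$ [10], and transverse top spin exposes a dipole interference that grows with energy, as Baumgart and Tweedie showed for hadron colliders [11].

## 2 Analysis

As in Ref. [1], we work at lowest order with on-shell tops, SM electroweak couplings, perfect reconstruction and statistical errors only. We take four steps: (*i*) we reduce the amplitude to $2\times2$ matrices, (*ii*) we bound what can be learned without spin information, (*iii*) we construct the new observable, and (*iv*) we bound all possible analyses.

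**(*i*) The amplitude.** We measure momenta in units of $\sqrt s$ and write $m=m_t/\sqrt s$ and $\beta=\sqrt{1-4m^2}$. For electron helicity $h=\pm1$, photon and $Z$ exchange give a top current $\gamma^\mu\Gamma$ with $\Gamma=g_V+g_A\gamma_5$, where

$$
g_V\pm g_A=-\frac23+\frac{c_e\,c_t^{R,L}}{x_w(1-x_w)}\,\frac{s}{s-M_Z^2}.
$$

Here $x_w=\sin^2\theta_W$, $c_t^R=-\frac23x_w$ and $c_t^L=\frac12-\frac23x_w$. The electron coupling is $c_e=x_w$ for $h=+1$ and $c_e=x_w-\frac12$ for $h=-1$. We abbreviate

$$
g^2=g_V^2+g_A^2,\qquad {\cal G}=g_V^2(1+2m^2)+g_A^2\beta^2 .
$$

In the center of mass frame, take the third axis opposite to the gluon. Let $x=2E_g$, $z=p_t^0+p_t^3$ and $\bar z=1-z$. Then $2p_t\!\cdot\!k=xz$ and $2p_{\bar t}\!\cdot\!k=x\bar z$. The top has transverse momentum $(p_1,p_2)$, of length $P$. With

$$
\rho^2=z\bar z,\qquad \xi=\bar z-z,\qquad \zeta=m^2/\rho^2,\qquad r=1-x,
$$

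we have $P^2=\rho^2(r-\zeta)$, and the physical region is $\zeta\le r\le1$. Below, $j=1,2$ and $n=1,2,3$.

We use light-front spinors [12],

$$
u_t=\frac{(z+R)\chi}{\sqrt z},\qquad v_t=\frac{(\bar z-R)\chi'}{\sqrt{\bar z}},\qquad R=\alpha^jp_j+m\gamma^0 ,
$$

where $\alpha^n=\gamma^0\gamma^n$ and $\chi,\chi'$ lie in the subspace $\alpha^3=+1$. On this subspace

$$
\gamma_5=\sigma_3,\qquad \alpha^1\alpha^2=i\sigma_3,\qquad \gamma^1=-i\sigma_2,\qquad \gamma^2=i\sigma_1 .
$$

Products with an odd number of factors $\alpha^j$ or $\gamma^0$ have no matrix element. The $\sigma_n$ are the top spin operators in the top rest frame in which the gluon still moves along the negative third axis.

The current is $\bar u_t\gamma^n\Gamma v_t=\chi^\dagger B^n\chi'/\rho$, with $B^n=(z+R)\alpha^n\Gamma(\bar z-R)$. Multiplying out, with $\partial_j=\partial/\partial p_j$ and $\tilde p=(-p_2,p_1)$, gives

$$
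B^n=F^n+\mathbf b^n\!\cdot\boldsymbol\sigma,\qquad \mathbf b^n=(m\,\partial_1G^n,\ m\,\partial_2G^n,\ G^n),\tag{2}
$$

$$
\begin{aligned}
F^j&=g_V\xi p_j+ig_A\tilde p_j, & F^3&=g_V(\rho^2+P^2+m^2),\\
G^j&=g_A\xi p_j+ig_V\tilde p_j, & G^3&=g_A(\rho^2+P^2-m^2).
\end{aligned}
$$

For a gluon polarized along axis $j$ we have $\not\epsilon\not k=x\,\alpha^j(1+\alpha^3)/2$. By the Dirac equation, the two SM diagrams are

$$
\bar u_t\Big[S_j\gamma^n\Gamma+\frac{\not\epsilon\not k\,\gamma^n\Gamma}{xz}+\frac{\gamma^n\Gamma\not\epsilon\not k}{x\bar z}\Big]v_t,\qquad S_j=-\frac{2p_j}{\rho^2x}.
$$

Between $\chi^\dagger$ and $\chi'/\rho$, the last two terms become

$$
-\alpha^j\alpha^n\Gamma(\bar z-R)+(z+R)\alpha^n\Gamma\alpha^j=-\partial_jB^n .
$$

In the dipole diagrams the $\not k$ in each propagator drops out, because $\not k\not k=\not k\not\epsilon\not k=0$. Inserting $\not p_t+m=\sum u_t\bar u_t$ and $m-\not p_{\bar t}=-\sum v_t\bar v_t$ then gives the commutator $[\gamma^j(\kappa-i\tilde\kappa\sigma_3),B^n]/2m$.

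The full amplitude is therefore $g_sT^a\chi^\dagger{\cal M}^{jn}\chi'/\rho$, with ${\cal M}=A+D$ and

$$
A^{jn}=(S_j-\partial_j)B^n,\qquad D^{jn}=\frac1m(\boldsymbol\kappa_j\times\mathbf b^n)\cdot\boldsymbol\sigma .\tag{3}
$$

Here $\boldsymbol\kappa_1=(\tilde\kappa,\kappa,0)$ and $\boldsymbol\kappa_2=(-\kappa,\tilde\kappa,0)$. The derivative form of $A$ is familiar from the color dipole picture [13].

Let $\mathbf e$ be the electron direction. The polarization $\lambda$ of the virtual boson satisfies

$$
\lambda_n\lambda^*_{n'}=\tfrac12(\delta_{nn'}-e_ne_{n'}-ih\,\varepsilon_{nn'l}e_l).
$$

Let $\boldsymbol\ell$ be the rest-frame direction of a top decay analyzer with analyzing power $f$. The event yield, to be weighted by branching fractions, is

$$
dN={\cal N}m^2\,\frac{x\,dx\,dz}{\rho^2}\,\frac{d\Omega_e}{4\pi}\frac{d\Omega_\ell}{4\pi}\;3\lambda_n\lambda_{n'}^*\sum_j\tfrac12{\rm tr}\big[(1+f\boldsymbol\ell\cdot\boldsymbol\sigma){\cal M}^{jn}{\cal M}^{jn'\dagger}\big],\tag{4}
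$$

$$
{\cal N}=\frac{{\cal L}\,\alpha^2\alpha_sC_F}{2m_t^2}.
$$

For electron polarization ${\cal P}$, each bilinear in $g_V$ and $g_A$ is averaged over $h$ with weights $(1+h{\cal P})/2$. This average is understood below and is written $\langle\cdots\rangle$ where needed.

After differentiating, we choose axes with $(p_1,p_2)=(P,0)$. The second axis then lies along $\mathbf p_t\times\mathbf k$. Define

$$
S=S_1,\qquad W=\rho^2+P^2-m^2,\qquad \omega=1-SP=\frac{W}{\rho^2x}=\frac{1+r-2\zeta}{x}.
$$

Write $A=a_0+\mathbf a\cdot\boldsymbol\sigma$ and, for $\kappa=0$, $D=(\tilde\kappa/m)\,\mathbf d\cdot\boldsymbol\sigma$. Table 1 lists the components.

**Table 1.** Components of the amplitude (3).

| $jn$ | $a_0$ | $\mathbf a$ | $\mathbf d$ |
|---|---|---|---|
| 11 | $-g_V\xi\omega$ | $(g_A\xi mS,\,-ig_VmS,\,-g_A\xi\omega)$ | $(0,\,-g_A\xi P,\,-ig_Vm)$ |
| 12 | $-ig_A\omega$ | $(ig_VmS,\,g_A\xi mS,\,-ig_V\omega)$ | $(0,\,-ig_VP,\,g_A\xi m)$ |
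| 13 | $-4g_VP/x$ | $-2g_A(m\omega,\,0,\,P(1+\omega))$ | $(0,\,-g_AW,\,0)$ |
| 21 | $ig_A$ | $(0,\,0,\,ig_V)$ | $(g_A\xi P,\,0,\,-g_A\xi m)$ |
| 22 | $-g_V\xi$ | $(0,\,0,\,-g_A\xi)$ | $(ig_VP,\,0,\,-ig_Vm)$ |
| 23 | $0$ | $(0,\,-2g_Am,\,0)$ | $(g_AW,\,0,\,-2g_AmP)$ |

**(*ii*) Analyses without spin information.** The matrix $\sum_j\boldsymbol\kappa_j\boldsymbol\kappa_j^T$ equals $\kappa^2+\tilde\kappa^2$ times the transverse projector. Every term quadratic in the moments, including all spin correlations, is therefore proportional to $\kappa^2+\tilde\kappa^2$.

To examine the linear term, contract Eq. (2) with an arbitrary lepton current. The vector $\mathbf b$ keeps its form, for some complex function $G$. Summed over spins, the term linear in $\tilde\kappa$ is proportional to

$$
{\rm Re}\sum_j(S_j\mathbf b-\partial_j\mathbf b)^*\cdot(\hat{\boldsymbol\jmath}\times\mathbf b),
$$

where $\hat{\boldsymbol\jmath}$ is the unit vector along axis $j$. The $S_j$ part vanishes because $\mathbf b\times\mathbf b^*$ is imaginary. The remainder is ${\rm Re}[\mathbf b\cdot(\nabla\times\mathbf b^*)]$. Equation (2) gives $\nabla\times\mathbf b=(b_2,-b_1,0)/m$, so this vanishes too.

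Thus *no distribution of the $t$, $\bar t$ and gluon momenta has a term linear in $\tilde\kappa$*, for any top mass or beam polarization. This explains why the asymmetry tried in Ref. [1] could not remove the quadratic dependence. The analogous insensitivity of $CP$-odd jet correlations to dipole moments has been noted for $Z\to b\bar bg$ [14].

For $\kappa=0$, integrating Eq. (4) over angles gives $dN={\cal N}m^2\,x\,dx\,dz\,(U_0+\tilde\kappa^2U_2)$. Table 1 yields

$$
\begin{aligned}
U_0&=\frac8{\rho^2}\Big[{\cal G}\,\frac{r-\zeta}{x^2}+g^2\frac{1+\xi^2}4+g_A^2m^2\Big],\\
U_2&=\frac2{m^2}\Big\{g^2r+g_A^2\big[\rho^2x^2-2m^2(2+r-\zeta)\big]\Big\}.
\end{aligned}\tag{5}
$$

These two functions are not new. The first is the standard massive three-jet distribution, and the second underlies Refs. [1–3].

For the integrals, put $u=1-\zeta$, $r=\zeta+ut$ and $x=u(1-t)$, with $0\le t\le1$. The $z$ integration runs over $|\xi|\le\beta$. The moments $J_n=\int dz\,u^n$ obey

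$$
J_0=\beta,\qquad J_1=\beta-4m^2\,{\rm artanh}\,\beta,\qquad J_{n+1}=\Big(1+\beta^2+\frac{2m^2}n\Big)J_n-\beta^2J_{n-1}.
$$

The recursion follows by integrating $d(\xi u^n)/d\xi$. Since $\rho^2u=\rho^2-m^2$, we also have

$$
I\equiv\int dz\,\rho^2u^3=\frac{\beta^3}6-m^2(J_1+J_2).
$$

By the Cauchy–Schwarz inequality, any binned fit to the parton energies has an expected

$$
\Delta\chi^2\le{\cal N}m^2\tilde\kappa^4\int x\,dx\,dz\;U_2^2/U_0 .
$$

Equation (5) implies $U_2\le2(a+b)/m^2$ and $U_0\ge8(c+d)/(\rho^2x^2)$, where

$$
a=g^2t,\qquad b=(1-t)\,(g^2\zeta+g_A^2\rho^2ux),\qquad c={\cal G}ut,\qquad d=g^2x^2/4 .
$$

Using $(a+b)^2/(c+d)\le a^2/c+b^2/d$ and integrating over $t$ bounds the integral by

$$
\frac1{m^4}\int dz\,\frac{\rho^2}2\Big[\frac{g^4u^3}{20\,{\cal G}}+g^2\zeta^2u^2+\frac85g_A^2m^2u^4+\frac{2g_A^4\rho^4u^6}{3g^2}\Big].
$$

With $u\le1$ and $\rho^2\le\frac14$, we obtain

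$$
\Delta\chi^2\le\frac{{\cal N}\,\Theta\,\tilde\kappa^4}{m^2},\qquad
\Theta=\frac{g^2m^2}2(J_2-J_3)+I\Big[\frac{g^4}{40\,{\cal G}}+\frac45g_A^2m^2+\frac{g_A^4}{48g^2}\Big].\tag{6}
$$

This covers the gluon spectrum fit of Ref. [1], however low its energy cut is placed.

**(*iii*) A first-order observable.** For soft gluons, Eq. (3) shows that $\tilde\kappa$ changes the top spin density matrix by $-(i\tilde\kappa S/2m)[\sigma_1,BB^\dagger]$. This is a precession of the Born polarization about the first axis. It suggests the weight

$$
O_t=f\,\boldsymbol\ell\cdot\mathbf w,\qquad \mathbf w=xP\,(0,\ c_1+c_2e_3,\ -c_3e_2),
$$

with constants $c_i$.

Let $O_{\bar t}$ be the value of $O_t$ on the $CP$ image of the event. In that image, charges are conjugated, final momenta are reversed and $\mathbf e$ is unchanged. Our observable is

$$
O=O_t-O_{\bar t},\tag{7}
$$

summed over events. The $c_1$ term is

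$$
2c_1\big[f\,\boldsymbol\ell\cdot(\mathbf p_t\times\mathbf k)+f'\boldsymbol\ell'\cdot(\mathbf p_{\bar t}\times\mathbf k)\big],
$$

where primes refer to the corresponding antitop decay product. This term requires no charge identification.

Both annihilating states, $e^-_Le^+_R$ and $e^-_Re^+_L$, are $CP$ invariant. The SM term, the term linear in $\kappa$ and the $\kappa^2+\tilde\kappa^2$ term are $CP$ even. Hence the mean of $O$ is exactly proportional to $\tilde\kappa$ and independent of $\kappa$. The two decays contribute equally to it.

The spin-dependent interference is

$$
\sum_j\tfrac12{\rm tr}\big[\sigma_i\,(A^{jn}D^{jn'\dagger}+D^{jn}A^{jn'\dagger})\big]=\frac{\tilde\kappa}{m}H_i^{nn'},\qquad H_i^{nn'}=Y_i^{nn'}+Y_i^{n'n*},
$$

$$
Y_i^{nn'}=\sum_j\big[a_0^{jn}d_i^{jn'*}+i(\mathbf a^{jn}\times\mathbf d^{jn'*})_i\big].
$$

Put $\nu=1+2\zeta/x$, so that $P-m^2S=P\nu$. Table 1 gives

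$$
\begin{aligned}
&Y_2^{11}=g_Vg_AP(\xi^2\omega-\xi\nu),\qquad Y_2^{22}=g_Vg_AP(\omega-\xi\nu),\qquad Y_2^{33}=4g_Vg_A\rho^2P\omega,\\
&Y_2^{12}=i\big[g_V^2P(1-\xi\omega)-g_A^2\xi^2m^2S\big],\qquad Y_2^{21}=i\big[g_A^2\xi P(\omega-\xi)+g_V^2m^2S\big],\\
&Y_3^{31}=2imP\big[g_A^2\xi(1+\omega)-2g_V^2/x\big],\qquad Y_3^{13}=2img_A^2P(\xi\omega-1).
\end{aligned}
$$

Using $\xi^2+4\rho^2=1$, we find

$$
\begin{aligned}
\textstyle\sum_nH_2^{nn}&=4g_Vg_AP\,(\omega-\xi\nu),\\
{\rm Im}\,H_2^{12}&=P\big[(g_V^2+\xi^2g_A^2)\,\nu-g^2\xi\omega\big],\\
{\rm Im}\,H_3^{31}&=-2mP\big[2g_V^2/x-(1+\xi)g_A^2\big].
\end{aligned}\tag{8}
$$

The first line is a top polarization normal to the event plane, of size $(\tilde\kappa/m)\sum_nH_2^{nn}/(\rho^2U_0)$. It grows as $\sqrt s/m_t$.

For any Hermitian $H$, the average of $3\lambda_n\lambda_{n'}^*H^{nn'}$ over $\mathbf e$ with weights $1$, $e_3$, $e_2$ and $e_i^2$ is, respectively,

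$$
{\rm tr}\,H,\qquad h\,{\rm Im}\,H^{12},\qquad h\,{\rm Im}\,H^{31},\qquad \tfrac15\,(2\,{\rm tr}\,H-H^{ii}).\tag{9}
$$

Let $\eta$ be the mean of $f^2$ over decay channels. Terms odd in $\xi$ integrate to zero, and the expected sum over events is

$$
\overline{\textstyle\sum O}=\frac{2\eta}3\,{\cal N}m\,\tilde\kappa\sum_ic_iT_i ,\tag{10}
$$

where

$$
\begin{aligned}
T_1&=4\langle g_Vg_A\rangle\int x\,dx\,dz\,(r-\zeta)(1+r-2\zeta)=\langle g_Vg_A\rangle J_4,\\
T_2&=\int x\,dx\,dz\,(r-\zeta)(x+2\zeta)\,\langle h(g_V^2+\xi^2g_A^2)\rangle\\
&=\frac{\langle hg_V^2\rangle}{12}(4J_3-3J_4)+\frac{\langle hg_A^2\rangle}{12}\int dz\,\xi^2u^3(4-3u),\\
T_3&=2m\int x\,dx\,dz\,(r-\zeta)\,\langle h(2g_V^2-xg_A^2)\rangle=\frac m6\big[4\langle hg_V^2\rangle J_3-\langle hg_A^2\rangle J_4\big].
\end{aligned}
$$

The Poisson variance of $\sum O$ in the SM is $\int O^2dN$. The mean of $\ell_i\ell_l$ is $\delta_{il}/3$ for any top polarization, so each decay contributes $(\eta/3)\int|\mathbf w|^2dN$.

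The spin correlation matrix has operator norm at most one. Together with $CP$ symmetry, this gives

$$
\Big|\int O_tO_{\bar t}\,dN\Big|\le\frac{\eta^2}9\int|\mathbf w|^2dN .
$$

In $|\mathbf w|^2$, the $c_1c_2$ term integrates to zero, because $e_3$ is $CP$ odd and $xP$ is $CP$ even. By Eq. (9), the mean of each $e_i^2$ is at most $2/5$. Therefore

$$
\int O^2dN\le\frac{2\eta}3\Big(1+\frac\eta3\Big){\cal N}m^2\,V\,\Big[c_1^2+\frac25(c_2^2+c_3^2)\Big],
$$

$$
V=\int x\,dx\,dz\;x^2P^2U_0=\frac23{\cal G}J_4+\frac25\int dz\,u^5\Big[g^2\frac{1+\xi^2}4+g_A^2m^2\Big].
$$

Now $u\le\beta^2$. Also, $u^4$ decreases with $|\xi|$, so the $u^4$-weighted mean of $\xi^2$ is at most $\beta^2/3$. Hence

$$
V\le\bar V=\frac2{15}J_4\Big\{5\,{\cal G}+\beta^2\big[g_V^2(1-m^2)+g_A^2(1+2m^2)\big]\Big\}.
$$

Choose $c_1=T_1$ and $c_{2,3}=\frac52T_{2,3}$, and divide $\sum O$ by its slope in Eq. (10). The result is an unbiased estimator of $\tilde\kappa$ whose standard error at the SM point satisfies

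$$
\boxed{\ \frac1{(\delta\tilde\kappa)^2}\ \ge\ {\cal N}\,\frac{2\eta}{3+\eta}\;\frac{T_1^2+\frac52(T_2^2+T_3^2)}{\bar V}\ }\tag{11}
$$

This is our main result. The optimal observable [15], formed from the ratio of the interference to the SM distribution, can only do better.

**(*iv*) A floor for every analysis.** The following is the quantum Cramér–Rao argument [16], adapted to a Poisson event sample. Any measurement on the $t\bar tg$ state, including decays, cuts and detector response, is described by positive operators $E(X)$ with $\int dX\,E(X)\le1$.

Move a distance $\theta$ in any direction in the $\kappa$–$\tilde\kappa$ plane. The yield is $N(X)=(A+\theta D|E|A+\theta D)$, where the bracket includes the luminosity and the helicity average. At $\theta=0$, Cauchy–Schwarz gives

$$
(\partial_\theta N)^2\le4N\,(D|E|D).
$$

The Fisher information $\int dX\,(\partial_\theta N)^2/N$ is thus at most $4(D|D)=4{\cal N}m^2\int x\,dx\,dz\,U_2$. Every locally unbiased estimator of $\kappa$ or $\tilde\kappa$ therefore has an error $\delta$ obeying

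$$
\frac1{\delta^2}\le8{\cal N}Q,\qquad Q=g^2\Big(\frac{J_2}2-\frac{J_3}3\Big)+g_A^2\Big[\frac I4-m^2\Big(2J_2+\frac7{12}J_3\Big)\Big].\tag{12}
$$

For $\langle hg_V^2\rangle\neq0$, the right sides of Eqs. (11) and (12) both vanish as $\beta^5$ at threshold. Both tend to nonzero constants at high energy. Our observable therefore attains the best possible dependence on luminosity and energy, up to a bounded factor.

**Numerical results.** We take $m_t=172.5$ GeV, $\alpha=1/128$, $\alpha_s=0.10$, $x_w=0.231$ and ${\cal P}=-0.8$, with unpolarized positrons. Then ${\cal N}=53.2\,{\cal L}/{\rm fb}^{-1}$. At 1 TeV,

$$
\langle g_V^2\rangle=0.624,\quad \langle g_A^2\rangle=0.142,\quad \langle g_Vg_A\rangle=-0.262,\quad \langle hg_V^2\rangle=-0.566,\quad \langle hg_A^2\rangle=-0.120 .
$$

Electrons and muons have $f=1$, and the hadronic analyzer of Ref. [17] has $f=0.64$. Omitting $\tau$ decays, we use $\eta=0.49$. We drop the last term of $T_2$, which has the same sign as the first and would strengthen the limit. Tables 2 and 3 are direct evaluations of the formulas above.

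**Table 2.** Ingredients of Eqs. (6), (11) and (12).

| $\sqrt s$ (TeV) | $J_2$ | $J_3$ | $J_4$ | $-T_1$ | $-T_2$ | $-T_3$ | $\bar V$ | $\Theta$ | $Q$ |
|---|---|---|---|---|---|---|---|---|---|
| 0.5 | 0.1280 | 0.0595 | 0.0284 | 0.00766 | 0.00729 | 0.00763 | 0.0177 | 0.00362 | 0.0298 |
| 1 | 0.5958 | 0.4925 | 0.4112 | 0.1076 | 0.0347 | 0.0306 | 0.2522 | 0.00340 | 0.0997 |
| 1.5 | 0.7745 | 0.7043 | 0.6440 | 0.1676 | 0.0417 | 0.0290 | 0.3938 | 0.00311 | 0.1175 |
| 3 | 0.9247 | 0.8973 | 0.8722 | 0.2262 | 0.0457 | 0.0184 | 0.5323 | 0.00316 | 0.1289 |

**Table 3.** Expected 95% CL reach in $|\tilde\kappa|$, defined by $\Delta\chi^2=3.84$ or 1.96 standard errors. The first three rows use luminosities from Ref. [1]. The others use the totals planned for the ILC and CLIC, assigned here to one beam polarity. The last column applies to $\kappa$ as well.

| $\sqrt s$ (TeV) | ${\cal L}$ (fb$^{-1}$) | Any energy fit, Eq. (6) | This work, Eq. (11) | Floor, Eq. (12) |
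|---|---|---|---|---|
| 0.5 | 50 | $>0.46$ | 0.52 | 0.078 |
| 1 | 200 | $>0.23$ | 0.14 | 0.021 |
| 1.5 | 300 | $>0.17$ | 0.099 | 0.016 |
| 0.5 | 4000 | $>0.15$ | 0.058 | 0.0087 |
| 1 | 8000 | $>0.094$ | **0.022** | 0.0034 |
| 1.5 | 2500 | $>0.10$ | 0.034 | 0.0055 |
| 3 | 5000 | $>0.062$ | **0.022** | 0.0037 |

At 500 GeV with 50 fb$^{-1}$ we establish no gain in reach. In every other row the new observable beats all energy fits. At 1 TeV with 8 ab$^{-1}$, such a fit would need more than 300 times the luminosity to match it. Our reach lies within a factor of seven of the floor in every row.

A minimum gluon energy is needed to separate production from radiation in the decays. It costs little, because $\mathbf w$ vanishes for soft gluons. A cut $x>x_0$ leaves the variance bound intact. Bounding $r$ by 1 in the integrands shows that the cut reduces $|T_1|$, $|T_2|$ and $|T_3|$ by at most

$$
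4x_0^2\,|\langle g_Vg_A\rangle|\,J_2,\qquad x_0^2\,|\langle hg_V^2\rangle|\Big(J_1-J_2+\frac{x_0J_1}3\Big),\qquad 2mx_0^2\,|\langle hg_V^2\rangle|\,J_1 .
$$

For $E_g>25$ GeV, the limits weaken by less than 2% at 1 TeV and above, and by less than 20% at 500 GeV.

## 3 Discussion and Conclusions

Top decay angles turn $e^+e^-\to t\bar tg$ into a first-order measurement of $\tilde\kappa$, including its sign. At the planned luminosities, the reach improves on any fit to the parton energies by factors of at least 2.7 to 4.3. The measurement is also a null test. Higher-order QCD, a chromomagnetic moment, or an error in $\alpha_s$ or the luminosity cannot produce a signal, provided the acceptance is $CP$ symmetric.

Per unit luminosity, the sensitivity is of the same order as that of the threshold method [6]. Our method, however, uses the main high-energy data set, which is planned to be tens of times larger than a threshold scan. To our knowledge, the result is the strongest direct reach on $\tilde\kappa$ yet projected for an $e^+e^-$ collider.

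The estimates are at parton level. They omit backgrounds, initial-state radiation, jet combinatorics and QCD corrections to the slope and variance. An overall efficiency $\varepsilon$ weakens the limits by $\varepsilon^{-1/2}$. Using only electrons and muons as analyzers ($\eta=0.22$) weakens them by a factor of 1.43. Using only the charge-blind triple product gives 0.027 at 1 TeV and 0.023 at 3 TeV. Photon and $Z$ electric dipole moments of the top would also contribute to $O$, and would have to be constrained with two-body $t\bar t$ events.

The reach of 0.022 is below the CMS limit of 0.030, but it falls short of the LHC projections of Ref. [8] and of the indirect bound [9]. Equation (12) shows that the gap to the HL-LHC cannot be closed at these luminosities: even an ideal lowest-order analysis of $t\bar tg$ stops near 0.003. Two-spin correlations and fully optimized weights may recover part of the remaining factor of seven, and Eq. (3) contains the amplitudes needed to construct them.
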